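\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sd}{\Sigma_d}
\newcommand{\vt}{V^{\otimes d}}
\newcommand{\bu}{\bullet}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{subsection}

\begin{document}

\title[Tensor space with Specht coefficients]
{\bf On the homology of tensor space with coefficients in a Specht module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen, Hemmer and Nakano described $\HH_\bu(\sd,\vt)$ as a $GL(V)$-module in characteristic $p$. We extend their theorem from the trivial module $S^{(d)}$ to the Specht modules $S^\lambda$. The $GL(V)$-module $\HH_i(\sd,S^\lambda\otimes\vt)$ is determined in a range of degrees which grows linearly with the least difference between consecutive nonzero parts of $\lambda$, and which is unrestricted for $\lambda=(d)$. For every $p$ and every lower bound on these differences, the range is best possible. This gives formulas for the extension groups of Specht modules with Young modules and with permutation modules.

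We also sharpen the stability theorem of Cohen, Hemmer and Nakano for the groups $\HH^i(\Sigma_{p^ad},Y^{p^a\mu})$. We find the optimal stable range, and show that the isomorphisms are induced by restriction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $k=\overline{\mathbb F}_p$ and let $V$ be a vector space over $k$ of dimension at least $d$. The cohomology of the symmetric group $\sd$ is linked to that of $GL(V)$ through the $GL(V)$-modules
$$\HH_i(\sd,N\otimes\vt),$$
where $N$ is a $k\sd$-module. These are the derived functors of the left adjoint of the Schur functor, and they are the input to a spectral sequence of Doty, Erdmann and Nakano \cite{DEN}. Their composition multiplicities are the dimensions of the groups $\Ext^i_{\sd}(N,Y^\mu)$, where $Y^\mu$ is a Young module.

For $N=k$ they were computed in all degrees by Cohen, Hemmer and Nakano. Their main theorem \cite[Theorem 8.1.4]{CHN} states that
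\begin{equation}\label{eq:introCHN}
\HH_i(\sd,\vt)\cong\bigoplus_{w\geq0}S^{d-w}(V)\otimes F^w_i(V),
\end{equation}
where $F^w_i(V)$ is an explicit sum of tensor products of Frobenius twists of symmetric and exterior powers. Touz\'e \cite{Touze} later gave a proof using exponential functors. Guerra, Salvatore and Sinha \cite{GSS} described the cup product, and also treated the sign module.

Much less is known for a Specht module $N=S^\lambda$. For odd $p$ the homology in degree zero is the induced module $\nabla(\lambda)$, and the homology vanishes for $0<i<p-2$. This is due to Kleshchev and Nakano \cite{KN}; see also \cite{HN}. For $p=2$ and $2$-regular $\lambda$, degree zero is governed by James' theorem on semistandard homomorphisms \cite[\S13]{James}. We know of no earlier description of the nonzero higher homology modules for general $\lambda$.

\subsection{}
The main result of this paper, Theorem \ref{thm:main}, contains both \eqref{eq:introCHN} and the theorem of Kleshchev and Nakano. For an integer $m\geq1$ put
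\begin{equation}\label{eq:nu}
r=\Big\lfloor\frac mp\Big\rfloor+1,\qquad h=\Big\lfloor\frac{pr-1}{m}\Big\rfloor,\qquad \nu(m)=(2p-3)r-h.
\end{equation}
Suppose that $\lambda\vdash d$ has $\ell$ nonzero parts and that
\begin{equation}\label{eq:gap}
\lambda_j-\lambda_{j+1}\geq m-1\qquad(1\leq j<\ell).
\end{equation}
We determine $\HH_i(\sd,S^\lambda\otimes\vt)$ for all $i<\nu(m)$. It has a $GL(V)$-filtration with factors
\begin{equation}\label{eq:introfactors}
\nabla(\lambda-\beta)\otimes\big(F^{\beta_1}(V)\otimes\cdots\otimes F^{\beta_\ell}(V)\big)_i,
\end{equation}
one for each $\beta\in\mathbb N^\ell$ such that $\lambda-\beta$ is a partition. Here the subscript is the total homological degree.

If $\ell=1$, every $m$ is allowed and we recover \eqref{eq:introCHN}. If $m=1$, every $\lambda$ is allowed and $\nu(1)=p-2$. In characteristic two, the theorem applies in degree $i$ whenever consecutive nonzero parts of $\lambda$ differ by more than $2i$. For fixed $p$, $i$ and $\ell$, the proportion of the partitions of $d$ with $\ell$ parts to which it applies tends to one as $d$ grows.

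One would like \eqref{eq:introfactors} to hold in all degrees. It does not. Theorem \ref{thm:sharp} shows that, for every $p$ and $m$, it fails in degree $\nu(m)$ for some $\lambda$ satisfying \eqref{eq:gap}.

The proof applies \eqref{eq:introCHN} to $V\otimes W$, where $W=k^\ell$, and takes highest weight vectors of weight $\lambda$ for $GL(W)$. This operation is not exact. In the resulting spectral sequence, homology of large degree can contribute to small total degree, so Kempf's vanishing theorem alone does not suffice. Most of the work consists of ruling out these contributions.

\subsection{}
Cohen, Hemmer and Nakano deduced from \eqref{eq:introCHN} that the dimension of $\HH^i(\Sigma_{p^ad},Y^{p^a\mu})$ is independent of $a$ once $a$ is large \cite[Theorem 13.2.1]{CHN}. Their proof compares multiplicities, and Hemmer \cite[Problem 4.6]{Hemmer} asked for a map realizing the isomorphism. Theorem \ref{thm:generic} provides one, and gives the optimal range for every prime.

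\begin{rem}
Our results on Specht modules concern $\Ext^\bu_{\sd}(S^\lambda,Y^\mu)$, and hence the cohomology of the dual of $S^\lambda$. They do not compute $\HH^\bu(\sd,S^\lambda)$. For that problem in degree one see \cite{DG}.
\end{rem}

\subsection{Organization}
Section \ref{sec:setup} recalls the theorem of \cite{CHN} and constructs the spectral sequence. Section \ref{sec:borel} proves a vanishing theorem for the cohomology of a Borel subgroup, which is applied to the spectral sequence in Sections \ref{sec:two} and \ref{sec:odd}. The main theorem and its optimality are proved in Section \ref{sec:main}, and applications are given in Section \ref{sec:ext}. Section \ref{sec:generic}, on stability, depends only on Section \ref{sec:setup}.

\section{Homology and commuting actions}\label{sec:setup}

\subsection{}
We write $M^\lambda$ and $S^\lambda$ for the permutation and Specht modules of \cite{James}. From now on $V$ has any finite dimension. The induced and simple $GL(V)$-modules attached to a partition $\mu$ are $\nabla(\mu)$ and $L(\mu)$. They are zero if $\mu$ has more than $\dim V$ parts. The $c$th Frobenius twist of a module $U$ is $U^{(c)}$. If $\dim V\geq d$, then
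\begin{equation}\label{eq:DEN}
\begin{aligned}
\dim\Ext^i_{\sd}(N,Y^\mu)&=[\HH_i(\sd,N\otimes\vt):L(\mu)],\\
\dim\Ext^i_{\sd}(N,M^\mu)&=\dim\HH_i(\sd,N\otimes\vt)_\mu .
\end{aligned}
\end{equation}
The first formula is \cite[Theorem 2.3.1]{CHN}, taken from \cite{DEN}. The second holds because $M^\mu$ is self-dual and is the $\mu$-weight space of $\vt$.

\subsection{}
For $p=2$, an \emph{admissible sequence} of length $c=c(J)\geq1$ is a sequence $J=(j_1,\dots,j_c)$ with $1\leq j_1\leq\dots\leq j_c$. Its degree is $|J|=\sum_b2^{b-1}j_b$. For odd $p$ it is a sequence $J=(\eta_1,j_1,\dots,\eta_c,j_c)$ with $\eta_b\in\{0,1\}$ such that
$$1\leq j_1\leq\dots\leq j_c,\qquad j_c\text{ is even},\qquad j_b\equiv j_{b+1}-\eta_{b+1}\pmod 2 .$$
Its degree is $|J|=\sum_bp^{b-1}(j_b(p-1)-\eta_b)$. The parity conditions say that the corresponding Dyer-Lashof operation is defined on a class of degree zero.

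For a vector space $U$ put
$$Z(U)=\bigoplus_JU^{(c(J))},$$
with the summand indexed by $J$ placed in homological degree $|J|$. Let $F(U)$ be the symmetric algebra on $Z(U)$ if $p=2$, and the free graded commutative algebra on $Z(U)$ if $p$ is odd. We write $F^w_t(U)$ for its component of polynomial degree $w$ and homological degree $t$. An omitted index is summed over.

\begin{thm}[{\cite[Theorem 8.1.4]{CHN}}]\label{thm:CHN}
There is a $GL(U)$-equivariant isomorphism of bigraded algebras
$$\bigoplus_{d\geq0}\HH_\bu(\sd,U^{\otimes d})\cong S(U)\otimes F(U),$$
where the symmetric algebra $S(U)$ lies in homological degree zero.
\end{thm}

\begin{lem}\label{lem:F}
\begin{itemize}
\item[(a)] All weights of $F(U)$ are divisible by $p$. If $F^{pa}_t(U)\neq0$ then $t\geq(2p-3)a$, and equality is attained when $\dim U\geq a$.
\item[(b)] If $p=2$, then $2^{c(J)}\leq|J|+1$ for every admissible $J$.
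\item[(c)] Let $W=k^\ell$. The $\beta$-weight space of $F(V\otimes W)$ for $GL(W)$ is isomorphic, as a graded $GL(V)$-module, to
$$F^\beta(V):=F^{\beta_1}(V)\otimes\cdots\otimes F^{\beta_\ell}(V).$$
\end{itemize}
\end{lem}

\begin{proof}
All the terms in the sum defining $|J|$ are positive, and the last is at least $(2p-3)p^{c-1}$. This gives the inequality in (a). Equality is attained on the $a$th exterior power (symmetric power if $p=2$) of the copy of $U^{(1)}$ in degree $2p-3$. Part (b) holds because every $j_b\geq1$. Part (c) follows from the isomorphism $F(U\oplus U')\cong F(U)\otimes F(U')$.
\end{proof}

\subsection{}\label{sub:G}
Let $W=k^\ell$, with basis $w_1,\dots,w_\ell$ of weights $\eps_1,\dots,\eps_\ell$. Let $G=GL(W)$, and let $B$ be the subgroup of lower triangular matrices. For $1\leq j<\ell$, let $P_j\supset B$ be the minimal parabolic subgroup attached to the root $\eps_j-\eps_{j+1}$. We identify a weight $\gamma$ with the corresponding one-dimensional $B$-module, and put $\gamma^*=(-\gamma_\ell,\dots,-\gamma_1)$. The Weyl module for $G$ of highest weight $\gamma$ is $\Delta(\gamma)$. A finite-dimensional $G$-module is \emph{good} if it has a filtration by induced modules. We use the following standard facts \cite[II.4.5--4.7, 4.13, 4.21, 5.2, 5.3]{Jantzen}.

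\begin{itemize}
\item[(G1)] If $\gamma$ is dominant and $X$ is a $G$-module, then
$$\HH^s(B,\gamma\otimes X)\cong\Ext^s_G(\Delta(\gamma^*),X).$$
This group is zero if $X$ is good and $s>0$.
\item[(G2)] Tensor products of good modules are good.
\item[(G3)] If $X$ is a $P_j$-module and $\gamma_j-\gamma_{j+1}=-1$, then $\HH^\bu(B,\gamma\otimes X)=0$.
\item[(G4)] Let $X$ be a $P_j$-module and suppose $0\leq\gamma_j-\gamma_{j+1}\leq p-1$. Let $\gamma'$ be obtained from $\gamma$ by replacing $(\gamma_j,\gamma_{j+1})$ with $(\gamma_{j+1}-1,\gamma_j+1)$. Then $\HH^s(B,\gamma'\otimes X)\cong\HH^{s-1}(B,\gamma\otimes X)$ for all $s$.
\end{itemize}

The Cauchy filtration \cite[III.1.4]{ABW} shows that each $S^a(V\otimes W)$ is good. It also shows that, for dominant $\gamma$,
\begin{equation}\label{eq:cauchy}
\Hom_G(\Delta(\gamma),S(V\otimes W))\cong
\begin{cases}\nabla(\gamma)&\text{if $\gamma_\ell\geq0$,}\\0&\text{otherwise,}\end{cases}
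\end{equation}
as $GL(V)$-modules.

\begin{prop}\label{prop:ss}
Let $\lambda\vdash d$ have at most $\ell$ parts. There is a convergent spectral sequence of $GL(V)$-modules
$$E_2^{s,t}=\HH^s\big(B,\lambda^*\otimes F_t(V\otimes W)\otimes S(V\otimes W)\big)\Rightarrow\HH_{t-s}(\sd,S^\lambda\otimes\vt),$$
with differentials $d_q:E_q^{s,t}\to E_q^{s+q,t+q-1}$.
\end{prop}

\begin{proof}
The space $\Hom_G(\Delta(\lambda),W^{\otimes d})$ consists of the vectors in $M^\lambda$ which are killed by all positive divided powers of the simple raising operators. By the kernel intersection theorem \cite[17.18]{James}, it is $S^\lambda$.

Let $R_\bu$ be a resolution of $k$ by finitely generated free $k\sd$-modules, and put
$$C_\bu=R_\bu\otimes_{k\sd}(W^{\otimes d}\otimes\vt).$$
As a $G$-module each $C_t$ is a sum of copies of $W^{\otimes d}$, so it is good. Moreover, the complex $\Hom_G(\Delta(\lambda),C_\bu)$ computes $\HH_\bu(\sd,S^\lambda\otimes\vt)$.

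The Schur algebra $S(\ell,d)$ has finite global dimension, and its Ext groups agree with those of $G$ \cite[Chapter II.A]{Jantzen}. Choose a finite projective resolution $D_\bu$ of $\Delta(\lambda)$ over $S(\ell,d)$. The double complex $\Hom_G(D_\bu,C_\bu)$ has finitely many columns, so both of its spectral sequences converge. One of them collapses by (G1), and identifies the total homology with $\HH_\bu(\sd,S^\lambda\otimes\vt)$. The other has
$$E_2^{s,t}=\Ext^s_G\big(\Delta(\lambda),\HH_t(\sd,(V\otimes W)^{\otimes d})\big).$$
Now apply Theorem \ref{thm:CHN} and (G1). The components of polynomial degree other than $d$ contribute nothing, as one sees from the action of the center of $G$.
\end{proof}

\section{A vanishing theorem for the Borel subgroup}\label{sec:borel}

\subsection{}
For a finite-dimensional $B$-module $M$, let $g(M)$ be the least $c\geq0$ (possibly infinite) such that $\HH^s(B,M\otimes N)=0$ for all $s>c$ and all good $N$. For a $G$-module this is the good filtration dimension of Friedlander and Parshall \cite{FP}.

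\begin{lem}\label{lem:g}
\begin{itemize}
\item[(a)] We have $g(M)\leq\max g(\gamma)$, where $\gamma$ runs over the weights of $M$.
\item[(b)] If $0\to M\to M^0\to\dots\to M^q\to0$ is exact, then $g(M)\leq q+\max_jg(M^j)$.
\item[(c)] If $M'$ is a $G$-module, then $g(M\otimes M')\leq g(M)+g(M')$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from long exact sequences. By \cite[3.4]{FP}, the module $M'$ has a coresolution of length $g(M')$ by good modules. Tensor it with $M$, and apply (b) and (G2).
\end{proof}

\subsection{}
Fix $m\geq1$, and define $r$, $h$ and $\nu=\nu(m)$ by \eqref{eq:nu}. Thus $pr$ is the least multiple of $p$ which exceeds $m$. If $m<p$ then $r=1$ and $1\leq h\leq p-1$. If $m\geq p$ then $h=1$. In either case $\nu\geq0$. For a multiple $w\geq0$ of $p$, put
$$f(w)=\begin{cases}0&\text{if $w<pr$,}\\ h+w-pr&\text{if $w\geq pr$.}\end{cases}$$
In the next proof we move a weight to the dominant chamber by the reflections of Bott's theorem, as far as (G4) permits. The rest of the weight is resolved by quotients of $W$.

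\begin{prop}\label{prop:borel}
Let $\theta$ be a weight with $\theta_j-\theta_{j+1}\geq m-1$ for $1\leq j<\ell$, and let $\beta\in p\mathbb N^\ell$. Then
$$g(\theta+\beta)\leq\sum_{j=1}^\ell f(\beta_j).$$
\end{prop}

\begin{proof}
Let $Q_j=W/\langle w_{j+1},\dots,w_\ell\rangle$ for $0\leq j\leq\ell$. This is a $B$-module with weights $\eps_1,\dots,\eps_j$, and it is a $P_i$-module for every $i\neq j$. There are exact sequences
$$0\to\eps_j\to Q_j\to Q_{j-1}\to0.$$
Put $\beta'_j=\min(\beta_j,pr)$. Put $h_j=h$ if $\beta'_j=pr$, and $h_j=0$ otherwise; in the second case $\beta'_j\leq m$. Tensoring the sequences above gives a coresolution of the weight $\beta-\beta'$, of length at most $\sum_j(\beta_j-\beta'_j)$, whose terms are sums of tensor products of the $Q_j$. By Lemma \ref{lem:g}(b), it is enough to prove that
\begin{equation}\label{eq:goal}
g\big((\theta+\beta')\otimes Q_1^{\otimes b_1}\otimes\cdots\otimes Q_\ell^{\otimes b_\ell}\big)\leq h_1+\dots+h_\ell
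\end{equation}
for all $b_1,\dots,b_\ell\geq0$.

Fix a good module $N$ and put $X_j=N\otimes\bigotimes_{i>j}Q_i^{\otimes b_i}$. This is a $P_i$-module for $i\leq j$, $i<\ell$. Call a weight $\mu$ \emph{$j$-ordered} if
$$\mu_1\geq\dots\geq\mu_j,\qquad \mu_i\geq\theta_i\ \ (i\leq j),\qquad \mu_i=\theta_i+\beta'_i\ \ (i>j).$$
We claim that, for every $j$-ordered $\mu$ and every $b\geq0$,
\begin{equation}\label{eq:claim}
\HH^s(B,\mu\otimes Q_j^{\otimes b}\otimes X_j)=0\qquad\text{for }s>h_{j+1}+\dots+h_\ell .
\end{equation}
Since $\theta+\beta'$ is $1$-ordered, the case $j=1$ implies \eqref{eq:goal}. We use descending induction on $j$ and, for fixed $j$, induction on $b$.

Suppose $b>0$, and filter one factor $Q_j$ by its weights $\eps_i$, $i\leq j$. Either $\mu+\eps_i$ is $j$-ordered, or $i>1$ and $\mu_{i-1}=\mu_i$. In the first case the induction on $b$ applies. In the second case the corresponding factor has no cohomology by (G3), because $Q_j^{\otimes(b-1)}\otimes X_j$ is a $P_{i-1}$-module.

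Now let $b=0$. If $j=\ell$, then $\mu$ is dominant and (G1) applies. Suppose $j<\ell$ and put $a=\mu_{j+1}$. We move this entry to the left, one place at a time. After $u$ moves the weight is
$$\mu^{[u]}=(\mu_1,\dots,\mu_{j-u},\ a-u,\ \mu_{j-u+1}+1,\dots,\mu_j+1,\ \mu_{j+2},\dots,\mu_\ell).$$
If $u<j$, put $\delta_u=a-u-\mu_{j-u}-2$. Since $\mu_{j-u}\geq\theta_{j-u}\geq\theta_{j+1}+(u+1)(m-1)$, we have
\begin{equation}\label{eq:delta}
\delta_u\leq\beta'_{j+1}-(u+1)m-1\leq pr-m-1\leq p-1.
\end{equation}
If $\delta_u\geq0$, we make a further move. The entries of $\mu^{[u+1]}$ in places $j-u$ and $j-u+1$ then differ by $\delta_u$, so (G4) gives
$$\HH^s(B,\mu^{[u]}\otimes X_j)\cong\HH^{s-1}(B,\mu^{[u+1]}\otimes X_j).$$
By \eqref{eq:delta}, this move requires $(u+1)m\leq\beta'_{j+1}-1$. Hence the process stops after $u\leq h_{j+1}$ moves.

If it stops with $\delta_u=-1$, then all the cohomology vanishes by (G3). Otherwise $u=j$ or $\delta_u\leq-2$, and the first $j+1$ entries of $\mu^{[u]}$ are weakly decreasing. They are also bounded below by those of $\theta$. This is clear if $u=0$. If $u>0$, it follows from $a-u\geq\mu_{j-u+1}+1$ and from $\mu_i\geq\theta_i\geq\theta_{i+1}$ for $i\leq j$. Thus $\mu^{[u]}$ is $(j+1)$-ordered. Since $X_j=Q_{j+1}^{\otimes b_{j+1}}\otimes X_{j+1}$, the claim for $j+1$ gives \eqref{eq:claim}.
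\end{proof}

\section{The prime $2$}\label{sec:two}

\subsection{}
In this section and the next, $\lambda$ satisfies \eqref{eq:gap} and $E_2^{s,t}$ refers to Proposition \ref{prop:ss}. Proposition \ref{prop:borel} then applies to $\theta=\lambda^*$. Our aim is to show that $E_2^{s,t}=0$ whenever $s>0$ and $t-s<\nu$.

Let $p=2$, so that $h=1$ and $\nu=r-1$. Let $M$ be a polynomial $G$-module of degree $e>0$ whose weights are divisible by $2$. Proposition \ref{prop:borel} and Lemma \ref{lem:g}(a) give
\begin{equation}\label{eq:twobounds}
g(\lambda^*\otimes M)\leq\max(0,e-2r+1),\qquad g(M)\leq e-1.
\end{equation}
The second inequality is the case $\theta=0$, $m=1$.

The module $F_t$ has polynomial degree as large as $2t$, so it is not enough to apply \eqref{eq:twobounds} to it directly. We first resolve the symmetric powers by exterior powers. Resolutions of this kind were used by Totaro \cite{Totaro} to bound homological dimensions.

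\begin{prop}\label{prop:two}
Let $p=2$. If $E_2^{s,t}\neq0$ and $s>0$, then $t-s\geq\nu$.
\end{prop}

\begin{proof}
Put $Z=Z(V\otimes W)$, so that $F(V\otimes W)=\bigoplus_aS^a(Z)$. For some $a$ and $e$, and some good $N$, we have
$$\HH^s(B,\lambda^*\otimes S^a(Z)^e_t\otimes N)\neq0.$$
Here $e\geq2r$, by (G1) and \eqref{eq:twobounds}. Also $e\leq t+a$, by Lemma \ref{lem:F}(b).

The exterior algebra is Koszul, with Koszul dual the symmetric algebra. Its cobar construction therefore gives a natural exact sequence
$$0\to K_{a-1}\to\dots\to K_0\to S^a(Z)\to0,\qquad
K_{a-u}=\bigoplus_{\substack{a_1+\dots+a_u=a\\ a_i\geq1}}\Lambda^{a_1}(Z)\otimes\cdots\otimes\Lambda^{a_u}(Z),$$
which respects both gradings. It follows that, for some $u$,
$$\HH^{s+a-u}(B,\lambda^*\otimes M_1\otimes\cdots\otimes M_u\otimes N)\neq0.$$
Here each $M_i$ is a homogeneous component of some $\Lambda^{a_i}(Z)$, of polynomial degree $e_i\geq2$, and $\sum e_i=e$.

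Let $v$ be least with $e_1+\dots+e_v\geq2r$. Then $v\leq r$. Apply the first bound in \eqref{eq:twobounds} to $M_1\otimes\cdots\otimes M_v$, and the second bound to each remaining factor. By Lemma \ref{lem:g}(c),
$$s+a-u\leq(e_1+\dots+e_v-2r+1)+\sum_{i>v}(e_i-1)=e-2r+1-u+v.$$
Hence $s\leq(e-a)-(r-1)\leq t-\nu$.
\end{proof}

\section{Odd primes}\label{sec:odd}

\subsection{}
For odd $p$ we have $2p-3\geq p$, and one can argue weight by weight.

\begin{prop}\label{prop:odd}
Let $p$ be odd. If $E_2^{s,t}\neq0$ and $s>0$, then $t-s\geq\nu$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:g}(a) and Proposition \ref{prop:borel}, some weight $(pa_1,\dots,pa_\ell)$ of $F_t(V\otimes W)$ satisfies $s\leq\sum_jf(pa_j)$. Lemma \ref{lem:F}(a) then gives
$$t-s\geq\sum_{j=1}^\ell\big((2p-3)a_j-f(pa_j)\big).$$
A term with $a_j<r$ is nonnegative. A term with $a_j\geq r$ equals $\nu+(p-3)(a_j-r)$, and so is at least $\nu\geq0$. There is at least one term of the second kind, because $s>0$.
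\end{proof}

\section{Homology with coefficients in a Specht module}\label{sec:main}

\subsection{}
The two estimates give the main theorem, for every prime $p$.

\begin{thm}\label{thm:main}
Let $\lambda\vdash d$ have $\ell$ nonzero parts, and put $W=k^\ell$. Let $m\geq1$ satisfy $\lambda_j-\lambda_{j+1}\geq m-1$ for $1\leq j<\ell$, and define $\nu(m)$ by \eqref{eq:nu}. Then the following hold for $0\leq i<\nu(m)$.
\begin{itemize}
\item[(a)] There is an isomorphism of $GL(V)$-modules
$$\HH_i(\sd,S^\lambda\otimes\vt)\cong\Hom_{GL(W)}\big(\Delta(\lambda),S(V\otimes W)\otimes F_i(V\otimes W)\big).$$
\item[(b)] This module has a $GL(V)$-filtration with one factor
$$\nabla(\lambda-\beta)\otimes F^\beta_i(V)$$
for each $\beta\in\mathbb N^\ell$ such that $\lambda-\beta$ is a partition.
\end{itemize}
\end{thm}

\begin{proof}
By Propositions \ref{prop:two} and \ref{prop:odd}, the terms $E_2^{s,t}$ with $s>0$ vanish in total degrees $i$ and $i-1$. So $E_2^{0,i}$ is the only term of total degree $i$, and all differentials leaving it are zero. No differential enters the column $s=0$. Together with (G1), this proves (a).

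Filter $F_i(V\otimes W)$ by $GL(V)\times B$-submodules whose successive quotients are its weight spaces for $G$. Write a weight as $(\beta_\ell,\dots,\beta_1)$. Its sum with $\lambda^*$ is then $(\lambda-\beta)^*$, and its weight space is isomorphic to $F^\beta_i(V)$ by Lemma \ref{lem:F}(c). Since $i<(2p-3)r$, Lemma \ref{lem:F}(a) gives $\beta_j\leq p(r-1)\leq m$ for all $j$. Thus the consecutive differences of $(\lambda-\beta)^*$ are at least $-1$.

Consider the groups
$$\HH^s\big(B,(\lambda-\beta)^*\otimes S(V\otimes W)\big).$$
If some difference equals $-1$, they all vanish by (G3). Otherwise $\lambda-\beta$ is dominant. The groups then vanish for $s>0$ by (G1), and for $s=0$ they are given by \eqref{eq:cauchy}. Since no higher cohomology occurs, the filtration induces a filtration of $E_2^{0,i}$ with the factors stated in (b).
\end{proof}

\subsection{}
The range in Theorem \ref{thm:main} cannot be enlarged.

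\begin{thm}\label{thm:sharp}
For every prime $p$ and every $m\geq1$, there is a partition $\lambda\vdash d$ satisfying \eqref{eq:gap} with the following property. For $\dim V\geq d$ and $i=\nu(m)$, the dimension of $\HH_i(\sd,S^\lambda\otimes\vt)$ exceeds the sum of the dimensions of the factors in Theorem \ref{thm:main}(b).
\end{thm}

\begin{proof}
First suppose $h=1$. Take $d=pr$ and $\lambda=(d-1,1)$, which satisfies \eqref{eq:gap} because $pr>m$. Tensor the exact sequence $0\to S^\lambda\to M^\lambda\to k\to0$ with $\vt$. By Shapiro's lemma, the surjection induces the multiplication map
$$\HH_\bu(\Sigma_{d-1},V^{\otimes(d-1)})\otimes V\to\HH_\bu(\sd,\vt).$$
By Theorem \ref{thm:CHN}, its cokernel is $F^d(V)$. Its kernel is the sum of the modules $\nabla(d-1-w,1)\otimes F^w(V)$ for $w\leq d-2$. Since $F^1=0$, these are exactly the factors in Theorem \ref{thm:main}(b). By the long exact sequence, the excess dimension in degree $i$ is $\dim F^{pr}_{i+1}(V)$. For $i=\nu=(2p-3)r-1$ this is positive, by Lemma \ref{lem:F}(a).

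Now suppose $h\geq2$. Then $p$ is odd, $r=1$ and $0<\nu=2p-3-h<2p-3$. All the factors in Theorem \ref{thm:main}(b) are therefore zero in degree $\nu$. Take the partition with $h+1$ parts
$$\lambda_j=(p-hm)+(h+1-j)(m-1)\qquad(1\leq j\leq h+1).$$
Its largest hook has length $p$ and leg length $h$, so it lies in a block of weight one.

We use the standard structure of such a block. Its partitions are $\lambda^0,\dots,\lambda^{p-1}$, indexed by the leg length of the $p$-hook, and its Brauer tree is a line with these vertices. The module $D=S^{\lambda^0}$ is simple. It equals $Y^{\lambda^0}$, because $\lambda^0$ is the most dominant partition in the block. Walking around the tree \cite{Green} gives $\Omega^jD\cong S^{\lambda^j}$ for $0\leq j\leq p-1$, and $\Omega^{2p-2}D\cong D$. Since $\lambda=\lambda^h$,
$$\Ext^\nu_{\sd}(S^\lambda,Y^{\lambda^0})\cong\Ext^{2p-3}_{\sd}(D,D)\cong\Hom_{\sd}(\Omega^{-1}D,D).$$
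The module $\Omega^{-1}D$ is a nonzero quotient of the projective cover of $D$, so this group is nonzero. Now apply \eqref{eq:DEN}.
\end{proof}

\section{Cohomology between Specht modules and Young modules}\label{sec:ext}

\subsection{}
Keep the hypotheses of Theorem \ref{thm:main}. Equation \eqref{eq:DEN} gives the following at once.

\begin{cor}
Let $\mu\vdash d$, $\dim V\geq d$ and $i<\nu(m)$. Then
\begin{align*}
\dim\Ext^i_{\sd}(S^\lambda,Y^\mu)&=\sum_\beta[\nabla(\lambda-\beta)\otimes F^\beta_i(V):L(\mu)],\\
\dim\Ext^i_{\sd}(S^\lambda,M^\mu)&=\sum_\beta\dim\big(\nabla(\lambda-\beta)\otimes F^\beta_i(V)\big)_\mu ,
\end{align*}
where the sums run over those $\beta\in\mathbb N^\ell$ for which $\lambda-\beta$ is a partition.
\end{cor}

As in \cite{CHN}, evaluating the first formula requires decomposition numbers. The second is completely explicit, and for $i=0$ it counts semistandard tableaux. The character formula can also be written as a determinant. Put $q_a=\sum_iz^i\ch\HH_i(\Sigma_a,V^{\otimes a})$ for $a\geq0$, and $q_a=0$ for $a<0$.

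\begin{cor}
We have
$$\sum_{i\geq0}z^i\ch\HH_i(\sd,S^\lambda\otimes\vt)\equiv\det\big(q_{\lambda_j-j+l}\big)_{1\leq j,l\leq\ell}\pmod{z^{\nu(m)}}.$$
\end{cor}

\begin{proof}
Substitute \eqref{eq:introCHN} and expand along the rows. The determinant becomes $\sum_{\beta,i}z^is_{\lambda-\beta}\ch F^\beta_i(V)$, where $s_\gamma=\det(\ch S^{\gamma_j-j+l}(V))$. For $i<\nu(m)$, only those $\beta$ with all $\beta_j\leq m$ occur. If $\lambda-\beta$ is not a partition, the matrix defining $s_{\lambda-\beta}$ then has two equal rows or a zero row. If it is a partition, then $s_{\lambda-\beta}=\ch\nabla(\lambda-\beta)$ by the Jacobi-Trudi identity.
\end{proof}

Taking $V=k$ gives the cohomology of dual Specht modules.

\begin{cor}\label{cor:dual}
Let $i<\nu(m)$. If $\ell\geq3$, then $\HH^i(\sd,(S^\lambda)^*)=0$. If $\ell=2$, this group is dual to $\big(F(k)\otimes F^{\lambda_2}(k)\big)_i$.
\end{cor}

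\begin{proof}
For $V=k$, a nonzero factor in Theorem \ref{thm:main}(b) has $\beta_j=\lambda_j$ for all $j\geq2$, and each $\beta_j$ is a multiple of $p$ not exceeding $m$. If $\ell\geq3$, this gives $m\geq\lambda_2\geq\lambda_3+m-1\geq p+m-1$, which is impossible. If $\ell=2$, then $\lambda_1\geq m$, so there is no further condition on $\beta_1$.
\end{proof}

\subsection{}
We list the first nonzero higher homology modules. A factor is omitted when its label is not a partition.

Let $p$ be odd, and suppose that consecutive nonzero parts of $\lambda$ differ by at least $p-1$. In the range $0<i<4p-7$, the module $\HH_i(\sd,S^\lambda\otimes\vt)$ vanishes unless $i=2p-3$ or $i=2p-2$. In each of these two degrees its factors are $\nabla(\lambda-p\eps_j)\otimes V^{(1)}$ for $1\leq j\leq\ell$.

Let $p=2$. If the differences are at least $3$, the factors in degree one are the modules $\nabla(\lambda-2\eps_j)\otimes V^{(1)}$. If they are at least $5$, the factors in degree two are these same modules, together with
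$$\nabla(\lambda-4\eps_j)\otimes S^2(V^{(1)})\quad\text{and}\quad\nabla(\lambda-2\eps_j-2\eps_l)\otimes V^{(1)}\otimes V^{(1)}\quad(j<l).$$

\begin{exm}
In characteristic two, $\HH_2(\Sigma_9,S^{(7,2)}\otimes V^{\otimes9})$ has a filtration with factors
$$\nabla(5,2)\otimes V^{(1)},\quad S^7(V)\otimes V^{(1)},\quad\nabla(3,2)\otimes S^2(V^{(1)}),\quad S^5(V)\otimes V^{(1)}\otimes V^{(1)}.$$
In particular $\dim\HH^2(\Sigma_9,(S^{(7,2)})^*)=2$.
\end{exm}

\section{Generic cohomology for Young modules}\label{sec:generic}

\subsection{}
For $a\geq1$ put
$$\sigma(a)=\begin{cases}2^{a-1}+1&\text{if $p=2$,}\\ 2(p-1)(p^{a-1}+1)-2\lfloor p^{a-2}\rfloor-1&\text{if $p$ is odd.}\end{cases}$$

\begin{lem}\label{lem:sigma}
If $F^w_t(k)\neq0$ and $w>p^a$, then $t\geq\sigma(a)$. Equality is attained with $w=p^a+p$.
\end{lem}

\begin{proof}
For $p=2$, use Lemma \ref{lem:F}(a) and a power of the generator of degree one. Let $p$ be odd.

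The generators of length one have degree at least $2(p-1)$, apart from a single exterior generator $y$ of degree $2p-3$. Let $J$ have length $c\geq2$. If $b\geq2$ and $\eta_b=1$, then $j_b\geq2$ by the parity condition. So $j_b(p-1)-\eta_b$ is at least $p-2$ for $b=1$, at least $p-1$ for $1<b<c$, and at least $2p-3$ for $b=c$. Summing gives $|J|\geq2(p-1)p^{c-1}-2$.

A nonzero monomial of polynomial degree $pn$ contains $y$ at most once, and contains at most $\lfloor n/p\rfloor$ generators of length greater than one. Its degree is therefore at least $2(p-1)n-2\lfloor n/p\rfloor-1$. This bound increases with $n$, and equals $\sigma(a)$ for $n=p^{a-1}+1$. For $a=1$ it is attained by the product of $y$ with the generator indexed by $(0,2)$. For $a\geq2$ it is attained by $yx^{p^{a-2}}$, where $x$ is the polynomial generator indexed by $(1,1,1,2)$, of degree $2p^2-2p-2$.
\end{proof}

\subsection{}
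Let $V$ have basis $x_1,\dots,x_n$, and let $\lambda$ be a partition with at most $n$ parts. Regard $M^\lambda$ as the $\lambda$-weight space of $V^{\otimes|\lambda|}$. Then $\End_{\Sigma_{|\lambda|}}(M^\lambda)=\xi_\lambda S(n,|\lambda|)\xi_\lambda$, where $\xi_\lambda$ is the weight idempotent. A projection of $M^\lambda$ onto a summand $Y^\lambda$ is a primitive idempotent of this algebra which is nonzero on $L(\lambda)$ and kills the other simple modules. We call it an idempotent \emph{of type $\lambda$}.

Choose any idempotents $\pi$ and $\pi^+$, of types $\lambda$ and $p\lambda$. Tensoring on the right with a fixed basis tensor of weight $(p-1)\lambda$ maps $M^\lambda$ to $M^{p\lambda}$. We obtain a $\Sigma_{|\lambda|}$-homomorphism
$$\iota:Y^\lambda\subseteq M^\lambda\longrightarrow M^{p\lambda}\xrightarrow{\ \pi^+\ }Y^{p\lambda}.$$
Young modules are self-dual, so its transpose is a map $\iota^*:Y^{p\lambda}\to Y^\lambda$.

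\begin{thm}\label{thm:generic}
Let $a\geq1$, $\mu\vdash d$ and $\lambda=p^a\mu$. For $i<\sigma(a)$, restriction followed by $\iota^*$ is an isomorphism
$$\HH^i(\Sigma_{p^{a+1}d},Y^{p^{a+1}\mu})\longrightarrow\HH^i(\Sigma_{p^ad},Y^{p^a\mu}).$$
For $i=\sigma(a)$ and $\mu=(1)$, the two groups have different dimensions.
\end{thm}

\begin{proof}
We treat the dual map, in homology. Put $A=S(V)\otimes F_i(V)$. By Theorem \ref{thm:CHN}, the map is
\begin{equation}\label{eq:map}
\pi A\to\pi^+A,\qquad v\mapsto\pi^+\big(x^{(p-1)\lambda}v\big).
\end{equation}
The monomial $x^{(p-1)\lambda}$ lies in $R=k[x_1^{p^a},\dots,x_n^{p^a}]\cong S(V)^{(a)}$. Thus \eqref{eq:map} is a natural transformation between exact functors on polynomial $GL(V)$-equivariant $R$-modules, and we may test it on the factors of a filtration.

The module $A$ is finitely generated and free over $R$. Filter it by the submodules generated in polynomial degree at most $j$, for $j\geq0$, and refine this filtration. The factors are then of the form $R\otimes L(\tau)$, where $L(\tau)$ is a composition factor of
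$$S(V)/(x_1^{p^a},\dots,x_n^{p^a})\otimes F_i(V).$$
By Lemmas \ref{lem:F}(c) and \ref{lem:sigma}, all entries of the weights of $F_i(V)$ are at most $p^a$. Hence $\tau_1<2p^a$.

If $\tau$ is not divisible by $p^a$, Steinberg's tensor product theorem shows that $\pi$ and $\pi^+$ both kill $R\otimes L(\tau)$. Otherwise $\tau=p^a(1^w)$ for some $w\geq0$. The factor is then the $a$th twist of the module $C^w=S(V)\otimes\Lambda^w(V)$ of polynomial $w$-forms. The Frobenius map induces surjections of Schur algebras. So $\pi$ and $\pi^+$ act on this factor through idempotents $\rho$ and $\rho^+$, of types $\mu$ and $p\mu$. We must show that
$$\rho^+x^{(p-1)\mu}:\rho C^w\to\rho^+C^w$$
is bijective.

The de Rham differential vanishes in weight $p\mu$, so $C^w_{p\mu}=\HH^w(C^\bu)_{p\mu}$. The Cartier isomorphism $(C^w)^{(1)}\cong\HH^w(C^\bu)$ is $GL(V)$-equivariant \cite[Theorem 4.1]{FS}. It sends $x_j$ to $x_j^p$ and $dx_j$ to $x_j^{p-1}dx_j$, so on $C^w_\mu$ it is multiplication by $x^{(p-1)\mu}$. This multiplication is therefore a bijection $C^w_\mu\to C^w_{p\mu}$. It carries the action of $\rho'$ to that of $\rho^+$, where $\rho'$ is the image of $\rho^+$ under Frobenius.

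Both $\rho$ and $\rho'$ have type $\mu$. Since $L(\mu)_\mu$ is one-dimensional, they agree modulo the radical of $\xi_\mu S(n,d)\xi_\mu$. Thus $\rho\rho'\rho$ is invertible on $\rho C^w$, and $\rho'\rho\rho'$ is invertible on $\rho'C^w$. It follows that $\rho':\rho C^w\to\rho'C^w$ is bijective, as required.

Finally, for $\mu=(1)$ both Young modules are trivial, and $\dim\HH_i(\Sigma_b,k)=\sum_{w\leq b}\dim F^w_i(k)$. The last assertion follows from Lemma \ref{lem:sigma}, since $p^a<p^a+p\leq p^{a+1}$.
\end{proof}

\begin{rem}
The observation that only the partitions $p^a(1^w)$ contribute is taken from \cite[Lemma 13.1.3]{CHN}. For $p=2$, the numerical range is essentially contained in \cite[Remark 13.2.2]{CHN}. In degree one, the map of Theorem \ref{thm:generic} restricts an extension of $k$ by $Y^{p^{a+1}\mu}$ to $\Sigma_{p^ad}$ and pushes it out along $\iota^*$. This realizes the isomorphism of \cite[Problem 4.6]{Hemmer}, although the map goes from the larger group to the smaller.
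\end{rem}

\begin{thebibliography}{ABW}

\bibitem[ABW]{ABW} K. Akin, D. A. Buchsbaum and J. Weyman, \emph{Schur functors and Schur complexes}, Adv. Math. \textbf{44} (1982), 207--278.

\bibitem[CHN]{CHN} F. R. Cohen, D. J. Hemmer and D. K. Nakano, \emph{On the cohomology of Young modules for the symmetric group}, Adv. Math. \textbf{224} (2010), 1419--1461; arXiv:0803.2662.

\bibitem[DG]{DG} S. Donkin and H. Geranios, \emph{First degree cohomology of Specht modules and extensions of symmetric powers}, arXiv:1704.02417.

\bibitem[DEN]{DEN} S. R. Doty, K. Erdmann and D. K. Nakano, \emph{Extensions of modules over Schur algebras, symmetric groups and Hecke algebras}, Algebr. Represent. Theory \textbf{7} (2004), 67--100.

\bibitem[FP]{FP} E. M. Friedlander and B. J. Parshall, \emph{Cohomology of Lie algebras and algebraic groups}, Amer. J. Math. \textbf{108} (1986), 235--253.

\bibitem[FS]{FS} E. M. Friedlander and A. Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. \textbf{127} (1997), 209--270.

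\bibitem[Gr]{Green} J. A. Green, \emph{Walking around the Brauer tree}, J. Austral. Math. Soc. \textbf{17} (1974), 197--213.

\bibitem[GSS]{GSS} L. Guerra, P. Salvatore and D. Sinha, \emph{Cohomology rings of extended powers and free infinite loop spaces}, arXiv:2304.06435.

\bibitem[He]{Hemmer} D. J. Hemmer, \emph{``Frobenius twists'' in the representation theory of the symmetric group}, arXiv:1204.1045.

\bibitem[HN]{HN} D. J. Hemmer and D. K. Nakano, \emph{Specht filtrations for Hecke algebras of type A}, J. London Math. Soc. (2) \textbf{69} (2004), 623--638.

\bibitem[Jam]{James} G. D. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem[Jan]{Jantzen} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Math. Surveys Monogr. 107, Amer. Math. Soc., 2003.

\bibitem[KN]{KN} A. S. Kleshchev and D. K. Nakano, \emph{On comparing the cohomology of general linear and symmetric groups}, Pacific J. Math. \textbf{201} (2001), 339--355.

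\bibitem[Tot]{Totaro} B. Totaro, \emph{Projective resolutions of representations of $GL(n)$}, J. Reine Angew. Math. \textbf{482} (1997), 1--13.

\bibitem[Tou]{Touze} A. Touz\'e, \emph{On the structure of graded commutative exponential functors}, arXiv:1810.01623.

\end{thebibliography}

\end{document}
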